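\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nh}{\mathtt{h}}
\newcommand{\ns}{\mathtt{s}}
\newcommand{\nQ}{\mathtt{Q}}
\newcommand{\nK}{\mathtt{K}}
\newcommand{\nT}{\mathtt{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\TeV}{\text{ TeV}}
\newcommand{\GeV}{\text{ GeV}}

\title{\bf Beyond the Top Loop in\\ the CP Violating Minimal Linear $\sigma$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the full two-loop electron electric dipole moment (EDM) generated by the top sector of the CP violating Minimal Linear $\sigma$ Model. The photon and $W$ contributions are expressed, exactly in the fermion masses and mixings, through three rational functions. The vector-like quark loops are at least as important as the top loop, and the usually neglected $W$ exchange can dominate. The cancellation previously found with the top loop alone is lost, but new ones appear. With new fermions near 3 TeV, the JILA limit can be satisfied for every value of the CP phase. It can also be satisfied with a pseudoscalar top Yukawa coupling more than twenty times above its effective field theory bound. Finally, at leading order in the thermal corrections, one cubic soft term makes the electroweak phase transition strongly first order, without changing the spectrum or the EDM.
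\end{abstract}

\tableofcontents

\section{Introduction}

The Minimal Linear $\sigma$ Model (ML$\sigma$M)~\cite{Feruglio,Barbieri} describes the Higgs boson as a pseudo-Goldstone boson of $SO(5)\to SO(4)$. Its spectrum includes the radial mode $\sigma$ and a set of vector-like quarks. Being renormalisable, it allows one to test an Effective Field Theory (EFT) estimate against a finite calculation.

Such a test was carried out for CP violation in Ref.~\cite{Source}. There the heavy quarks were integrated out at tree level, and the electron EDM was obtained from the Barr-Zee diagram~\cite{BarrZee} with a top loop and a photon. Phases of order one and fermions near 3 TeV were found to be compatible with the ACME limit~\cite{ACME}, provided that one phase is tuned to between 1\% and 10\%. The bound on the pseudoscalar top coupling $\tilde\kappa^h_t$ was relaxed by about 50\%. The electroweak phase transition turned out to be very weak, and it was left open whether further $SO(5)$ breaking terms could strengthen it. The EDM limit has since improved by a factor of 2.7~\cite{JILA}.

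This paper has two aims. The first is to obtain the whole two-loop EDM. The diagrams omitted in Ref.~\cite{Source} are of the same order in the heavy masses as the one retained, and for the benchmark of that paper with the largest phases they lead to 25 times the present limit. They also open a cancellation between photon and $W$ exchange which requires no adjustment of the phase. A second solution relaxes the bound on $\tilde\kappa_t^h$ by a factor of 24. The second aim is to answer the question about the phase transition, which we do in the affirmative.

Several ingredients are known. The photon diagram with top partners was computed in non-linear composite Higgs models in Ref.~\cite{PRV}, where it was shown that the pseudoscalar couplings of the top and its partners add up to zero. Sum rules of this kind follow from the phase of the mass determinant~\cite{FanReece}. The leading logarithms of the photon, $Z$ and $W$ exchanges were given in Ref.~\cite{PPR}, which regards the last as small in composite Higgs models. Mass-basis formulae for the three classes of diagrams can be found in Refs.~\cite{CCK,GR,NakaiReece}, and other vector-like fermion models have been studied in Refs.~\cite{CDZ,Hamaguchi,Singlet}. Cancellations against loops of $W$ bosons, a different mechanism from ours, are familiar in two Higgs doublet models~\cite{Hou}. Tree-level barriers from singlet cubic terms were analysed in Refs.~\cite{Profumo,EKR}; for a heavy singlet they act like the $\nh^6$ operator of Refs.~\cite{GSW,GT}.

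What is new here is the exact solution for the CP-odd couplings of the ML$\sigma$M, the reduction of the $W$ diagram to those couplings, the resulting cancellations, and a closed-form criterion for a strong transition in this model. All the numbers we quote follow by substitution in explicit formulae.

\section{The Minimal Linear $\sigma$ Model}

\subsection{The Scalar Sector}

In the unitary gauge the potential of Refs.~\cite{Feruglio,Source} is $\lambda(\nh^2+\ns^2-f^2)^2+\alpha f^3\ns-\beta f^2\nh^2$. We denote the vacuum expectation values by $v$ and $v_\ns$, with $v_\ns>v$. Up to a constant,
\be
V=\lambda\left(\nh^2+\ns^2-\bar f^2\right)^2+\frac{\mu^2}{2}(\ns-v_\ns)^2\,,\qquad
\bar f^2=v^2+v_\ns^2\,,\qquad \mu^2=2\beta f^2\,.
\label{V}
\ee
The mass eigenstates are $h=c_\gamma\hat\nh-s_\gamma\hat\ns$ and $\sigma=s_\gamma\hat\nh+c_\gamma\hat\ns$, where hats denote fluctuations, $c_\gamma=\cos\gamma$ and $s_\gamma=\sin\gamma$. The mass matrix gives
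\be
8\lambda v^2=m_h^2c_\gamma^2+m_\sigma^2s_\gamma^2\,,\qquad
8\lambda v v_\ns=(m_\sigma^2-m_h^2)s_\gamma c_\gamma\,,\qquad
8\lambda v^2\mu^2=m_h^2m_\sigma^2\,.
\ee
For ease of comparison we use the scalar benchmark of Ref.~\cite{Source}, $m_\sigma=1.5\TeV$ and $s_\gamma^2=0.08$. With $v=246.2\GeV$ and $m_h=125.1\GeV$ it corresponds to $\lambda=0.401$, $v_\ns=0.768\TeV$ and $\mu^2=0.181\TeV^2$. As in that paper, the electron couples only to $\nh$ and conserves CP, so that $\kappa_e^h=c_\gamma$ and $\kappa_e^\sigma=s_\gamma$.

\subsection{The Fermionic Sector}

The top partners form an $SO(5)$ singlet $\nT_1$ and a quintuplet. The latter contains an electroweak singlet $\nT_5$ and two doublets, $\nQ$ and $\nK$, of hypercharge $1/6$ and $7/6$. We decouple the bottom partners, whose couplings are real in Ref.~\cite{Source} and whose mixing with the left-handed top changes its normalisation by at most 4\% there. The charge $2/3$ states $(t,\nQ^u,\nK^d,\nT_5,\nT_1)$ have the mass term $-\bar\Psi_L\cM\Psi_R+\text{h.c.}$, with
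\be
\cM=\begin{pmatrix}
0&\Lambda_1&0&0&0\\
0&M_5&0&0&a_1\\
0&0&M_5&0&a_1\\
\Lambda_2&0&0&M_5&y_1\ns\\
\Lambda_3&a_2&a_2&y_2^*\ns&M_1
\end{pmatrix},\qquad
a_1=\frac{y_1\nh}{\sqrt2}\,,\qquad a_2=\frac{y_2^*\nh}{\sqrt2}\,.
\ee
Only $y_{1,2}=|y_{1,2}|e^{i\alpha_{1,2}}$ are complex. The other components of the doublets give a charge $-1/3$ quark of mass $M_\nQ=(M_5^2+\Lambda_1^2)^{1/2}$, a charge $5/3$ quark of mass $M_\nK=M_5$, and the bottom quark, which we treat as massless. CP violation will enter through
\be
I_1=M_1M_5\,\Im(y_1y_2^*)\,,\qquad
I_2=\Lambda_2\Lambda_3M_5\,\Im\,y_2^*\,,\qquad
I_3=\Lambda_2\Lambda_3M_1\,\Im\,y_1\,.
\ee

\subsection{The CP-Odd Couplings}
\label{Sect.Couplings}

The pseudoscalar couplings of all the mass eigenstates can be found without diagonalising $\cM$. For $\phi=\nh,\ns$ and $x>0$ we define, in the vacuum,
\be
R(x)=\cM^\dagger(x+\cM\cM^\dagger)^{-1}\,,\qquad
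G_\phi(x)=\Im\,\Tr\left[\partial_\phi\cM\,R(x)\right].
\ee
In the basis where the masses $m_i$ are real and positive,
\be
v\,G_\phi(x)=\sum_i\rho_i^\phi\,\frac{m_i^2}{x+m_i^2}\,,\qquad
\rho_i^\phi=\frac{v}{m_i}\,\Im(\partial_\phi\cM)_{ii}\,.
\label{poles}
\ee
The coefficients of $-i(m_i/v)\bar\psi_i\gamma_5\psi_i$ times $h$ or $\sigma$ are then
\be
\tilde\kappa_i^h=c_\gamma\rho_i^\nh-s_\gamma\rho_i^\ns\,,\qquad
\tilde\kappa_i^\sigma=s_\gamma\rho_i^\nh+c_\gamma\rho_i^\ns\,.
\label{kappas}
\ee
We define $G_h$ and $G_\sigma$ by the same rotation.

The matrix $R$ is the lower left block of the inverse of
\be
\mathbb D=\begin{pmatrix}\sqrt x&\cM\\-\cM^\dagger&\sqrt x\end{pmatrix}.
\ee
Hence $G_\phi=\Im\,\delta_\phi\ln\det\mathbb D$, where $\delta_\phi$ differentiates $\cM$ and leaves $\cM^\dagger$ fixed. The scalars appear only in the row and the column of $\nT_1$, so we eliminate all the other fields by a Schur complement. They split into the blocks $(t_L,\nQ_L,\nQ_R)$, $(\nK_L,\nK_R)$ and $(t_R,\nT_{5L},\nT_{5R})$. Their determinants, $\sqrt x\Delta_\nQ$, $\Delta_\nK$ and $\sqrt x\Delta_5$, do not depend on the scalars:
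\be
\Delta_\nQ=x+M_\nQ^2\,,\qquad \Delta_\nK=x+M_5^2\,,\qquad \Delta_5=x+M_5^2+\Lambda_2^2\,.
\ee
What remains is a $2\times2$ matrix with rows $(A/\sqrt x,\,C)$ and $(-C^*,\,B/\sqrt x)$. Writing $u=1/\Delta_\nQ+1/\Delta_\nK$, its entries are
\be
\begin{aligned}
A&=x\left[1+|a_2|^2u+\frac{|y_2|^2v_\ns^2+\Lambda_3^2}{\Delta_5}\right]+\frac{|\Lambda_3M_5-\Lambda_2y_2^*v_\ns|^2}{\Delta_5}\,,\\
B&=x\left[1+|a_1|^2u+\frac{|y_1|^2v_\ns^2}{\Delta_5}\right]+\frac{|a_1|^2\Lambda_1^2}{\Delta_\nQ}\,,\\
C&=M_1-a_1a_2M_5\,u-\frac{y_1v_\ns\,(y_2^*v_\ns M_5+\Lambda_2\Lambda_3)}{\Delta_5}\,.
\end{aligned}
\ee
The variations $\delta_\phi B$ and $\delta_\nh A$ are real, while $\Im\,\delta_\ns A=-I_2/\Delta_5$. Therefore
\be
G_\phi=\frac{\Im\left[B\,\delta_\phi A+x\,C^*\delta_\phi C\right]}{\Omega}\,,\qquad \Omega=AB+x|C|^2>0\,.
\ee
Taking the imaginary parts, we obtain $G_\nh=G_\nQ+G_\nK$ and
\be
\boxed{\begin{aligned}
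G_D&=-\frac{v\,x}{\Delta_D\,\Omega}\left[I_1-\frac{|y_1|^2v_\ns I_2}{\Delta_5}\right],\qquad D=\nQ,\nK\,,\\
G_\ns&=-\frac{1}{\Delta_5\,\Omega}\left[x\,(2v_\ns I_1+I_2+I_3)+|a_1|^2I_2\left(2xu+\frac{\Lambda_1^2}{\Delta_\nQ}\right)\right].
\end{aligned}}
\label{G}
\ee
These expressions are exact. The function $G_D$ is the part of $G_\nh$ due to the Yukawa couplings of the doublet $D$, and we define $\rho_i^D$ from it as in Eq.~\eqref{poles}. At $x=0$ we find the sum rules
\be
\sum_i\rho_i^\nQ=\sum_i\rho_i^\nK=0\,,\qquad
\sum_i\rho_i^\ns=-\frac{v\,I_2}{|\Lambda_3M_5-\Lambda_2y_2^*v_\ns|^2}\,,
\label{sumrules}
\ee
in agreement with $\det\cM\propto y_1\nh\,(\Lambda_3M_5-\Lambda_2y_2^*\ns)$.

For the numerical examples we expand in $v/M$, where $M$ is a heavy fermion mass, keeping all orders in $v_\ns/M$. Then $\Delta_5\Omega\simeq(x+m_t^2)\cP(x)$, where
\be
\cP(x)=\det(x+NN^\dagger)=(x+m_T^2)(x+m_{T'}^2)\,,\qquad
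N=\begin{pmatrix}\Lambda_2&M_5&y_1v_\ns\\ \Lambda_3&y_2^*v_\ns&M_1\end{pmatrix},
\ee
and $m_t^2=|a_1|^2\Lambda_1^2|\Lambda_3M_5-\Lambda_2y_2^*v_\ns|^2/[M_\nQ^2\cP(0)]$. The couplings of the heavy states follow from the partial fractions of
\be
vG_D\to-v^2\,\frac{I_1\Delta_5-|y_1|^2v_\ns I_2}{\Delta_D\,\cP}\,,\qquad
vG_\ns\to-v\,\frac{2v_\ns I_1+I_2+I_3}{\cP}\,,
\label{Gheavy}
\ee
and those of the top from Eq.~\eqref{sumrules}. For $v_\ns\to0$ this gives $\rho_t^\ns=-v\,\Im[c^t_{\ns1}]/y_t$, with the dimension 5 coefficient $c^t_{\ns1}$ of Ref.~\cite{Source}.\footnote{The expressions for $\tilde\kappa_t^{h,\sigma}$ in Sec.~3.1 of Ref.~\cite{Source} also retain the phase that the higher dimensional operators induce in the top mass. This phase is removed by a rotation of $t_R$ and is absent from Eq.~\eqref{kappas}.}

\section{The Electron Electric Dipole Moment Constraints}

The present limit is~\cite{JILA}
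\be
|d_e|<4.1\times10^{-30}\,e\text{ cm}\qquad(90\%\text{ C.L.})\,.
\label{JILA}
\ee
We address three questions:
\begin{enumerate}
\item How large are the diagrams other than the top loop?
\item Can the limit be met without adjusting any phase?
\item How far can $\tilde\kappa_t^h$ exceed its EFT bound?
\end{enumerate}

\subsection{General two-loop analysis}

At first order in $m_e$, the quark loop is joined to the electron by a scalar and a photon, by a scalar and a $Z$, or by two $W$ bosons. We write
\be
\frac{d_e}{e}=\frac{4N_c\,\alpha_\text{em}m_e}{(4\pi)^3v^2}\,\cA=7.34\times10^{-27}\text{ cm}\times\cA\,,\qquad \cA=\cA_\gamma+\cA_Z+\cA_W\,,
\label{de}
\ee
so that Eq.~\eqref{JILA} reads $|\cA|<5.6\times10^{-4}$. The calculation in Appendix~\ref{App} gives, for $V=\gamma,Z$,
\be
\cA_V=r_V\sum_{\varphi=h,\sigma}\kappa_e^\varphi\int_0^\infty\!\frac{dk^2\,k^2\,\Pi_V^\varphi(k^2)}{(k^2+m_V^2)(k^2+m_\varphi^2)}\,,\qquad
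\cA_W=\frac1{2s_W^2}\int_0^\infty\!\frac{dk^2\,\Pi_W(k^2)}{k^2+m_W^2}\,,
\label{master}
\ee
with $r_\gamma=1$, $r_Z=(1-4s_W^2)/(4s_W^2c_W^2)$ and
\be
\begin{aligned}
\Pi_V^\varphi&=Q_t\,v\sum_{i,j}m_i\,\Im\left[Y^\varphi_{ij}g^R_{ji}+g^L_{ij}Y^\varphi_{ji}\right]\int_0^1\frac{z\,dz}{d_{ij}}\,,\\
\Pi_W&=\sum_{u,d}m_um_d\,\Im\left[V^{L*}_{ud}V^R_{ud}\right]\int_0^1dz\,\frac{Q_uz+Q_d(1-z)}{d_{ud}}\,.
\end{aligned}
\label{Pis}
\ee
Here $d_{ij}=zm_i^2+(1-z)m_j^2+z(1-z)k^2$ and $Y^\varphi=\partial_\varphi\cM$. The matrices $g^{L,R}$ are $Q_t=2/3$ for the photon and $T_3-s_W^2Q_t$ for the $Z$. The charged current is $-(g/\sqrt2)W^+_\mu\bar u\gamma^\mu(V^LP_L+V^RP_R)d+\text{h.c.}$, summed over all pairs with $Q_u=Q_d+1$.\footnote{With our reading of its conventions, Ref.~\cite{GR} has the same loop functions and normalisations for the photon and $W$ terms, but the opposite relative sign. Since this sign matters here, we derive it in Appendix~\ref{App} and check it against the anomalous dimension of Ref.~\cite{PPR}.}

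For the photon, Eq.~\eqref{master} is the familiar result~\cite{BHZ}
\be
\cA_\gamma=Q_t^2\sum_i\left[c_\gamma\tilde\kappa_i^h\,f_1\!\left(\frac{m_i^2}{m_h^2}\right)+s_\gamma\tilde\kappa_i^\sigma\,f_1\!\left(\frac{m_i^2}{m_\sigma^2}\right)\right],\quad
f_1(r)=\int_0^1\!dz\,\frac{r\ln\frac{r}{z(1-z)}}{r-z(1-z)}\,.
\label{Agamma}
\ee
Keeping only the top and the Higgs boson, for which $f_1=2.87$, and a Standard Model electron coupling gives the EFT bound
\be
|\tilde\kappa_t^h|<4.4\times10^{-4}\,.
\label{EFTbound}
\ee
However, by Eq.~\eqref{sumrules} the heavy states together carry $-\rho_t^\nh$. Since $f_1(r)\simeq\ln r+2$ at large $r$, their loop function is about three times that of the top. They cannot be dropped, however heavy they are.

\subsection{ML$\sigma$M calculations}

The photon term is determined directly by Eq.~\eqref{G}:
\be
\Pi_\gamma^\varphi=Q_t^2\int_0^1dz\;vG_\varphi\big(z(1-z)k^2\big)\,.
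\label{Pigamma}
\ee
The $W$ term involves the off-diagonal mixings, but it reduces to the same functions. The massive charge $-1/3$ quark is the $SU(2)_L$ partner of $\nQ_R$ and of $\tilde\nQ_L=(\Lambda_1t_L+M_5\nQ_L)/M_\nQ$. Its couplings to the eigenstates $i$ therefore satisfy
\be
\sum_i\frac{m_i\,\Im[V_i^{L*}V_i^R]}{x+m_i^2}=-\Im\,R_{\nQ_R\tilde\nQ_L}\,.
\ee
The $\nQ_R$ column of $\cM$ has the component $M_\nQ$ along $\tilde\nQ_L$ and $a_2$ along $\nT_{1L}$. Since $R\cM$ is Hermitian, its diagonal element is real, and
\be
-M_\nQ\,\Im\,R_{\nQ_R\tilde\nQ_L}=\Im\left[a_2R_{\nQ_R\nT_{1L}}\right]=\tfrac12\,vG_\nQ\,.
\ee
The last step holds because $a_1$ and $a_2$ contribute equally to $G_\nQ$, through their product in $C$. The same argument applies to $\nK$. There the charge $2/3$ state is the lower member of the doublet, which reverses the sign. Defining
\be
\Phi_D[w]=\int_0^1dz\,\frac{w(z)}{z}\;vG_D\!\left((1-z)\Big(k^2+\frac{M_D^2}{z}\Big)\right),
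\ee
we arrive at the exact result
\be
\boxed{\Pi_W=\tfrac12\,\Phi_\nQ\!\left[z-\tfrac13\right]-\tfrac12\,\Phi_\nK\!\left[\tfrac53-z\right].}
\label{PiW}
\ee
The $Z$ term is suppressed by $r_Z\simeq0.11$. Up to relative corrections of order $v^2/M^2$ it is (see Appendix~\ref{App})
\be
\Pi_Z^\varphi=-s_W^2\Pi_\gamma^\varphi+\frac{Q_t}{4}\,\tilde\kappa_t^\varphi\int_0^1\frac{m_t^2\,dz}{m_t^2+z(1-z)k^2}+\frac{Q_t}{2}\,\kappa_e^\varphi\big(\Phi_\nQ[1]-\Phi_\nK[1]\big)\,.
\label{PiZ}
\ee

For $m_W\ll M_D$ the integrals are elementary apart from one dilogarithm:
\be
\cA_W=\frac{1}{4s_W^2}\left[\sum_i\rho_i^\nQ\left(E_1-\tfrac13E_0\right)-\sum_i\rho_i^\nK\left(\tfrac53E_0-E_1\right)\right],
\label{AW}
\ee
\be
E_0=\frac{r\left[L\ln r-2\,\mathrm{Li}_2(1-r)\right]}{r-1}\,,\qquad
E_1=\frac{1}{r-1}\left[r\left(L+1+\frac{r\ln r}{r-1}\right)-E_0\right].
\ee
In each sum $r=m_i^2/M_D^2$ and $L=\ln(M_D^2/m_W^2)$, and $E_0=2E_1=L+2$ at $r=1$. After separating the two boson propagators into partial fractions, $\cA_Z$ is given by $f_1$ and $E_0$. In the small $\sigma$ exchange part of its last term we also neglect $m_\sigma^2/M_D^2$.

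Two limits clarify the role of the $W$. For $\Lambda_1=\Lambda_2=0$ the fermion sector is $SO(5)$ invariant, and Eq.~\eqref{G} gives $v_\ns G_\nh-vG_\ns=0$. The Goldstone direction then decouples from the photon diagram. The $W$ term survives, $\Pi_W=-\Phi_\nK[1-z]$, because the charged gauge interactions themselves break the shift symmetry. For $y_2=0$, instead, $G_\nQ$, $G_\nK$ and $\cA_W$ vanish. The integrand of $\cA_\gamma$ then has the sign of $I_3$ everywhere, so the photon term has no CP violating zero.

\subsection{Cancellations}

Tab.~\ref{tab} shows Eqs.~\eqref{Agamma}, \eqref{PiZ} and \eqref{AW} evaluated with the couplings of Eqs.~\eqref{sumrules} and \eqref{Gheavy}. The loop functions use $m_t=172.8\GeV$, $m_W=80.38\GeV$, $m_Z=91.19\GeV$ and $s_W^2=0.231$. The tree-level top mass at these points lies between 155 and 182 GeV.

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccccc|cc|cc|}
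\hline
&$M_1$&$M_5$&$\Lambda_1$&$\Lambda_2$&$\Lambda_3$&$|y_1|$&$|y_2|$&$\alpha_1$&$\alpha_2$\\
\hline\hline
P4&3.1&6.1&6.2&1.5&1.7&2.9&1.2&0.75&2.42\\
R1&3.0&7.0&5.2&0&2.0&3.0&1.0&$\delta$&0\\
R2&3.1&6.1&6.2&1.5&1.7&2.9&1.2&$\pi/2$&0.44\\
\hline
\end{tabular}

\bigskip
\begin{tabular}{|l|c|ccc|c|}
\hline
&P4&\multicolumn{3}{c|}{R1}&R2\\
&&$\delta=\pi/4$&$\pi/2$&$3\pi/4$&\\
\hline\hline
$m_T$&3.30&3.26&3.43&3.61&3.04\\
$m_{T'}$&6.85&7.57&7.49&7.41&6.97\\
$10^3\,\tilde\kappa_t^h$&$-4.7$&$-0.83$&$-1.08$&$-0.71$&$-10.7$\\
$10^3\,\tilde\kappa_t^\sigma$&$-26$&29&37&24&82\\
\hline
$10^3\,\cA_\gamma$, top&$-6.75$&0.05&0.07&0.04&$-10.01$\\
$10^3\,\cA_\gamma$, heavy&13.87&$-9.15$&$-12.19$&$-8.15$&$-10.26$\\
$10^3\,\cA_W$&$-20.16$&8.59&11.84&8.18&19.83\\
$10^3\,\cA_Z$&$-0.87$&0.39&0.52&0.35&0.60\\
\hline
$d_e\ (10^{-30}\,e\text{ cm})$&$-102$&$-0.9$&1.8&3.1&1.2\\
\hline
\end{tabular}
\caption{\em Input parameters (upper panel) and results (lower panel) for $m_\sigma=1.5\TeV$ and $s_\gamma^2=0.08$. Masses are in TeV. The point P4 is taken from Ref.~\cite{Source}.}
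\label{tab}
\end{table}

The first column answers the first question. For P4, Ref.~\cite{Source} quotes $|d_e|=9\times10^{-30}\,e$ cm. The full result is eleven times larger, and exceeds the limit by a factor of 25. The largest term is $\cA_W$, and including the heavy quarks in the photon diagram alone would give the wrong sign.

For the second question we set $\Lambda_2=0$. A single phase $\delta=\alpha_1-\alpha_2$ is then physical, and $I_2=I_3=0$. Eq.~\eqref{Gheavy} becomes
\be
vG_\nK\to\rho_0\,\frac{\cP(0)}{\cP(x)}\,,\qquad
G_\nQ=\frac{\Delta_\nK}{\Delta_\nQ}\,G_\nK\,,\qquad
G_\ns=\frac{2v_\ns}{v}\,G_\nK\,,\qquad
\rho_0=-\frac{v^2I_1}{\cP(0)}\,.
\ee
Thus $\cA=\rho_0\mathcal F$, where $\mathcal F$ depends on the phase only through the mild variation of $\cP(0)$ with $\cos\delta$. The photon and $W$ parts of $\mathcal F$ have opposite signs, and they can balance for all $\delta$ at once.

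The point R1 realises this. It has $I_1=63\sin\delta\TeV^2$ and $\cP(0)=(661.4-74.3\cos\delta)\TeV^4$. At $\delta=\pi/2$, for instance, $\rho_0=-5.77\times10^{-3}$ and the heavy couplings are
\be
\rho^\nK_{T,T'}=(1.266,\,-0.266)\,\rho_0\,,\qquad
\rho^\nQ_{T,T',\nQ}=(0.733,\,0.095,\,-0.184)\,\rho_0\,.
\ee
The photon, $W$ and $Z$ contribute $2.10$, $-2.05$ and $-0.09$ to $\mathcal F$. The three phases in Tab.~\ref{tab} give $\mathcal F=0.028$, $-0.042$ and $-0.111$, which are linear in $\cos\delta$ to within $0.001$. We therefore have
\be
d_e\simeq\frac{(1.8-4.2\cos\delta)\sin\delta}{1-0.11\cos\delta}\times10^{-30}\,e\text{ cm}\,.
\ee
Its modulus does not exceed $3.2\times10^{-30}\,e$ cm, so \emph{the limit is satisfied for every value of the phase}.

The cancellation is not enforced by a symmetry, and it requires one condition on the moduli at the level of a few per cent. At $\Lambda_1=5.5\TeV$ and $\delta=\pi/2$ we find $\mathcal F=-0.14$, so that $\partial\mathcal F/\partial\Lambda_1\simeq-0.33\TeV^{-1}$. All phases are then allowed for $4.9\lesssim\Lambda_1/\text{TeV}\lesssim5.3$.

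The third question is answered by R2, which has the same moduli as P4. Both of its phases are large, and the $W$ term cancels the top and heavy photon terms together. The limit holds for $0.42\lesssim\alpha_2\lesssim0.48$, and
\be
|\tilde\kappa_t^h|\simeq1.1\times10^{-2}\,,
\ee
which is 24 times the EFT bound in Eq.~\eqref{EFTbound}.

Higher orders in $v^2/M^2$ and in the couplings will move these zeros, but $\cA$ crosses them with a finite slope. A 10\% change in $\cA_W$, for example, is compensated by a shift of about $0.6\TeV$ in $\Lambda_1$ for R1, or of $0.1$ in $\alpha_2$ for R2. The moduli of both points are close to those found in Ref.~\cite{Source} to satisfy the electroweak precision constraints, although we have not repeated that fit. Nor have we analysed the hadronic EDMs. The quark chromo-electric moments have no $W$ term of this kind, so they do not share the cancellation and provide its natural test.

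\section{Electroweak Phase Transition}

The $SO(4)$ invariant soft terms absent from the original potential are $\ns^2$, $\ns^3$ and $\ns\nh^2$. The first is redundant, and in the potential the last can be traded for the others by a shift of $\ns$. We therefore add only $\ns^3$. After readjusting $f^2$, $\alpha$ and $\beta$, Eq.~\eqref{V} becomes
\be
V=\lambda\left(\nh^2+\ns^2-\bar f^2\right)^2+U(\xi)\,,\qquad
U(\xi)=\frac{\mu^2}{2}\xi^2-\eta\,\xi^3\,,\qquad \xi=\ns-v_\ns\,.
\ee
The vacuum, the masses and $\gamma$ do not depend on $\eta$, and neither does the two-loop EDM.

\subsection{Leading Temperature Corrections}

We keep the leading thermal mass from the gauge bosons and the top,
\be
V_T=V+\tau\,\nh^2\,,\qquad \tau=\frac{c_T}{2}T^2\,,\qquad c_T=\frac{2m_W^2+m_Z^2+2m_t^2}{4v^2}=0.334\,.
\label{VT}
\ee
The $\sigma$ and the heavy quarks are Boltzmann suppressed at $T\sim100\GeV$. We neglect the light scalar loops and the Coleman-Weinberg correction, and the statements below refer to Eq.~\eqref{VT}.

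Let $\xi_0=\bar f-v_\ns$ and $\eta_0=\mu^2/(3\xi_0)$. We consider $0<\eta<\eta_0$ and assume
\be
\mu^2\le8\lambda\bar f^2\,,\qquad
\eta_0\le4\lambda\bar f+\sqrt{2\lambda\,(8\lambda\bar f^2-\mu^2)}\,.
\label{cond}
\ee
For $v\ll v_\ns$ this reduces to $m_\sigma s_\gamma^2\gtrsim\sqrt{2/3}\,m_h$.

First, the electroweak vacuum is the absolute minimum at $T=0$. For $\ns\le\bar f$ we have $V\ge U\ge0$, since $\xi\le\xi_0<\mu^2/(2\eta)$. For $\ns=\bar f+t$ with $t>0$, the lowest value of $V$ is at $\nh=0$. There, for $\eta=\eta_0$,
\be
V(0,\bar f+t)-V(0,\bar f)=t^2\left[\lambda(2\bar f+t)^2-\frac{\mu^2}{2}-\eta_0t\right],
\ee
which is non-negative by Eq.~\eqref{cond}. Lowering $\eta$ increases this difference, and $V(0,\bar f)=U(\xi_0)>0$.

Second, the symmetric phase cannot persist down to $T=0$. This phase is the lowest minimum $\ns_0$ of $V(0,\ns)$, which does not depend on $T$. The region $\ns\le0$ is irrelevant, because there $V_T\ge\mu^2v_\ns^2/2>U(\xi_0)$. The region $\ns\ge\bar f$ is excluded by the previous step and by $U'(\xi_0)>0$. Hence $0<\ns_0<\bar f$. The curvature along $\nh$ is $2\tau-4\lambda(\bar f^2-\ns_0^2)$, which turns negative at a nonzero temperature. At that temperature, if not earlier, the fields move to lower $V_T$ and thus to $\nh\ne0$. The transition completes whatever the tunnelling rate.

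Third, we determine the broken phase. In the variables $X=\nh^2+\ns^2-\bar f^2$ and $\ns$ the potential separates:
\be
V_T=\lambda X^2+\tau X+U-\tau\ns^2+\tau\bar f^2\,.
\ee
A minimum with $\nh\neq0$ thus requires
\be
\nh^2=\bar f^2-\ns^2-\frac{\tau}{2\lambda}\,,\qquad U'=2\tau\ns\,,\qquad U''>2\tau\,.
\ee
For $\ns>0$ there is a single branch of solutions, which starts at $\xi=0$. Along it $\tau$ increases and $\nh$ decreases. It ends where $U''=2\tau$, that is at
\be
\xi_*=\sqrt{v_\ns^2+\frac{\mu^2v_\ns}{3\eta}}-v_\ns\,,\qquad
\tau_*=\frac{\mu^2\xi_*}{2(2v_\ns+\xi_*)}\,,\qquad
\nh_*^2=v^2-\frac{\mu^2v_\ns}{3\eta}-\frac{\tau_*}{2\lambda}\,.
\ee
If $\nh_*^2>0$, every point of the branch has $\nh>\nh_*$ and $\tau<\tau_*$. The transition is then first order, with
\be
\boxed{\frac{v_c}{T_c}\ge\sqrt{\frac{c_T\,\nh_*^2}{2\tau_*}}\,.}
\label{strength}
\ee

Such values of $\eta$ always exist. For $\eta\to\eta_0$ we have $\xi_*<\xi_0/2$ and $\tau_*<\mu^2\xi_0/(8v_\ns)$, so that
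\be
\nh_*^2=\xi_0\bar f-\frac{\tau_*}{2\lambda}>\xi_0\bar f\left(1-\frac{\bar f}{2v_\ns}\right)>0\,.
\ee
Here we used $\mu^2\le8\lambda\bar f^2$ and $\bar f<\sqrt2\,v_\ns$.

\subsection{The Benchmark Point}

At the scalar benchmark $\eta_0=1.57\TeV$, and the upper bound in Eq.~\eqref{cond} is $2.53\TeV$. The right-hand side of Eq.~\eqref{strength} grows with $\eta$. It equals $1.09$ at $\eta=1.0\TeV$ and $2.0$ at $\eta=1.5\TeV$. Therefore
\be
1.0\TeV\le\eta<1.57\TeV\qquad\Longrightarrow\qquad v_c/T_c>1\,.
\ee
This holds for $s_\gamma^2=0.08$, whereas without the cubic term Ref.~\cite{Source} needed $s_\gamma^2\gtrsim0.9$ to reach $v_c/T_c\gtrsim0.6$. Smaller mixings are also possible: Eq.~\eqref{cond} is satisfied for $s_\gamma^2=0.04$ and $m_\sigma=3\TeV$.

The required breaking is soft but not small, $\eta/(8\lambda\bar f)=0.4$--$0.6$, so the approximate symmetry no longer accounts by itself for the lightness of $h$. It raises the triple Higgs coupling by $6\eta s_\gamma^3$, which is $0.7$--$1.1$ times the Standard Model value.

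\section{Conclusions}

We have obtained the two-loop electron EDM from the top sector of the ML$\sigma$M. Three rational functions, Eq.~\eqref{G}, contain all the CP-odd couplings and determine the photon and $W$ diagrams exactly. The heavy quarks contribute at the same order as the top, and the $W$ term, which the Goldstone symmetry does not suppress, can be the largest. A small pseudoscalar top coupling is therefore neither necessary nor sufficient for a small EDM.

Fermions near 3 TeV with large phases remain compatible with the present limit, for a different reason from the one proposed in Ref.~\cite{Source}. With a condition of a few per cent on the moduli, the limit holds for any value of the phase. With two phases, $\tilde\kappa_t^h$ can reach $10^{-2}$, more than twenty times the EFT bound.

At leading order in the temperature, one further soft term gives a strong first order electroweak transition which is certain to complete. It leaves the EDM unchanged, so both results apply at the same point of the model. Whether that point also yields the observed baryon asymmetry requires a transport calculation, which we have not attempted.

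\appendix
\section{The Two-Loop Diagrams}
\label{App}

We take $D_\mu=\partial_\mu+ieQA_\mu$ and a constant external field, and define $\Sigma=\sigma^{\mu\nu}F_{\mu\nu}$. The EDM is the coefficient in $\mathcal L=-\frac i2d_e\,\bar e\,\Sigma\gamma_5e$. To first order in the field, and apart from the Schwinger phase, a quark propagator is
\be
S(l)=\frac{i(\slashed l+m)}{l^2-m^2}+\frac{ieQ}{4}\,\frac{\{\slashed l+m,\Sigma\}}{(l^2-m^2)^2}\,.
\ee
The terms we need contain a $\gamma_5$ trace which vanishes without $\Sigma$, so the phase plays no role. We use
\be
t^{\mu\nu}=\Tr[\gamma_5\Sigma\gamma^\mu\gamma^\nu]\,,\qquad t^{\mu\nu}\gamma_\mu\gamma_\nu=-8\gamma_5\Sigma\,,
\ee
and, with $k^2=-q^2$,
\be
\int\frac{d^4l}{(2\pi)^4}\frac{1}{(l^2-m_i^2)^2\,((l+q)^2-m_j^2)}=\frac{-i}{16\pi^2}\int_0^1\frac{z\,dz}{d_{ij}}\,.
\ee
Diagrams in which the external photon is not attached to the quark loop need a CP-odd self-energy. The only one is the longitudinal mixing of $h$ or $\sigma$ with the $Z$, whose effect is of order $m_e^3$.

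\subsection{Inner Loops}

In the scalar-vector loop, let the scalar bring in momentum $q$. One line, $i$, supplies a mass and the other, $j$, a momentum. Wherever $\Sigma$ is inserted, the trace is $2m_it^{\mu\nu}$ contracted with the momentum of line $j$, with a sign set by the orientation. After the Feynman shift it becomes $2zm_it^{\mu\nu}q_\nu$. The two insertions have weights $z$ and $1-z$, and the chiral couplings of the two orientations combine into $i\,\Im[Yg^R+g^LY]$.

In the $W$ loop only the term with two masses is CP-odd. It carries $i\,\Im[V^{L*}V^R]\,m_um_d\,t^{\mu\nu}$, with weight $Q_uz$ or $Q_d(1-z)$ according to the insertion. Altogether,
\be
i\Pi^\mu=-\frac{N_c\,e\,e_V}{32\pi^2v}\,t^{\mu\nu}q_\nu\,\Pi_V^\varphi\,,\qquad
i\Pi^{\mu\nu}=-\frac{N_c\,e\,g^2}{64\pi^2}\,t^{\mu\nu}\,\Pi_W\,,
\ee
where $e_\gamma=e$ and $e_Z=e/(s_Wc_W)$. The loop absorbs a $W^+$ at $\nu$ and emits it at $\mu$.

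For Eq.~\eqref{PiZ}, define $N_L=(x+\cM\cM^\dagger)^{-1}$ and $N_R=(x+\cM^\dagger\cM)^{-1}$. The $T_3$ part of $\Pi_Z^\varphi/(Q_tv)$ follows from
\be
\Im\,\Tr\left[Y^\varphi N_R(x')\,T_3R(x)+T_3N_L(x')\,Y^\varphi R(x)\right]
\ee
by replacing $1/[(x+m_i^2)(x'+m_j^2)]$ with $\int_0^1 z\,dz/d_{ij}$. The diagonal top term, with $T_3^L=1/2$ and $T_3^R=0$, is kept whole. The rest is expanded to first order in $v$, where only $\partial_\nh\cM$ contributes. The insertion of $v$ lies either in $R$ or in $N_{L,R}$, giving $T_3^DG_D(x)/\Delta_D(x')$ and $T_3^DG_D(x')/\Delta_D(x)$ respectively. Here $T_3^\nQ=-T_3^\nK=1/2$. The weights $z$ and $1-z$ of the two terms add up to one, which yields $\Phi_D[1]$.

\subsection{Outer Loops}

For neutral exchange the two orderings on the electron line give
\be
t^{\mu\nu}q_\nu\,\frac{\slashed q\gamma_\mu-\gamma_\mu\slashed q}{q^2}\;\to\;4\gamma_5\Sigma
\ee
after the angular average. The axial coupling gives $t^{\mu\nu}q_\mu q_\nu=0$. The photon term of the effective Lagrangian is then
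\be
i\,\frac{N_c\,e^3Q_em_e}{128\pi^4v^2}\;\bar e\,\gamma_5\Sigma\,e\;\sum_\varphi\kappa_e^\varphi\int_0^\infty\frac{dk^2\,\Pi_\gamma^\varphi}{k^2+m_\varphi^2}\,.
\label{Lgamma}
\ee
The $Z$ term follows by changing the propagator and the vector coupling.

For $W$ exchange we use the unitary gauge. With external momentum $p$, the electron line is
\be
\frac{\gamma_\beta(\slashed p+\slashed q)\gamma_\alpha P_L}{(p+q)^2}
\left[t^{\alpha\beta}-\frac{q^\alpha q_\mu t^{\mu\beta}+t^{\alpha\nu}q_\nu q^\beta}{m_W^2}\right].
\ee
We expand to first order in $p$, average over angles and put the electron on shell. The first term gives $-2m_e\gamma_5\Sigma/q^2$, and the other two give $2m_e\gamma_5\Sigma P_{R,L}/m_W^2$. Their sum is $2m_e\gamma_5\Sigma\,(q^2-m_W^2)/(m_W^2q^2)$, which cancels one $W$ propagator and leaves
\be
-i\,\frac{N_c\,e\,g^4m_e}{1024\pi^4m_W^2}\;\bar e\,\gamma_5\Sigma\,e\int_0^\infty\frac{dk^2\,\Pi_W}{k^2+m_W^2}\,.
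\label{LW}
\ee
With $Q_e=-1$ and $m_W=gv/2$, Eqs.~\eqref{Lgamma} and \eqref{LW} give Eqs.~\eqref{de} and \eqref{master}.

\subsection{Comparison with the Anomalous Dimension}

The relative sign of these two terms can be checked independently. Take one doublet and one singlet of equal mass $M$, and let $Q'$ be the charge of the unmixed member of the doublet. The $\Sigma^2$ term of the one-loop action has three equal contributions, with both insertions on one line or one on each. It is thus proportional to $\nh^2(q_1^2+q_1q_2+q_2^2)/3$. Here $q_1=Q_tg'B$, $q_2=T_3gW^3+Yg'B$ and $Y=(Q_t+Q')/2$, and the products are of a field strength with a dual one.

In the notation of Ref.~\cite{PPR}, and in units where $\tilde\kappa_{\gamma\gamma}=e^2Q_t^2$, this gives $C_{W\tilde B}=-gg'\,T_3(2Q_t+Q')/3$. By Eq.~(2.12) of that paper, the photon and $W$ terms in the running of $d_e$ appear as $-4\tilde\kappa_{\gamma\gamma}+C_{W\tilde B}/\tan\theta_W$. Their leading logarithms are therefore in the ratio
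\be
\frac{\cA_W}{\cA_\gamma}=\frac{T_3\,(2Q_t+Q')}{12\,s_W^2Q_t^2}\,.
\ee
In our calculation $G_D\propto M^4/(x+M^2)^2$, so that $\Phi_D[w]=vG_D(0)\int_0^1z\,w\,dz$ at $k^2=0$. With $w=Q_tz+Q'(1-z)$, Eqs.~\eqref{Pigamma} and \eqref{PiW} give the same ratio, including its sign.

\end{document}
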